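\documentclass[a4paper,11pt]{article}
\usepackage{jheppub}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\im}{{\rm Im}\,}
\newtheorem{result}{Result}

\title{Determining the top-partner sector in Higgs + jets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{
A hard jet is known to lift the degeneracy that hides a top-partner in
inclusive gluon fusion. We prove that at leading order, with exact mass
dependence, it lifts every non-trivial degeneracy of this kind. For any number
of coloured fermions and scalars, the Higgs plus jet distribution in any window
of invariant mass and transverse momentum fixes the mass and spin of every state
in the loop. It also fixes their CP-even and CP-odd Higgs couplings, up to one
normalization and one sign. This holds for states beyond the collider reach, and
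with unknown parton luminosities and contact operators. For CP-conserving
fermions within reach, the inclusive $p_T$ spectrum alone gives each mass and
squared coupling, through a $3/2$-power singularity that we compute in closed
form. Finally, we derive the exact large-mass behaviour of the statistical
errors. At fixed couplings, the luminosity needed to measure the masses of $N$
heavy partners grows as the power $8N-4$ of their mass scale.
}

\begin{document}
\maketitle
\flushbottom

\section{Introduction}

In Composite Higgs and Little Higgs models the top quark comes with coloured
partners. Direct limits on these states depend on their decays, whereas their
contribution to gluon fusion does not. The inclusive rate, however, is a single
number. It is governed by a low-energy theorem~\cite{LET}, and in the simplest
models the partner masses and mixings cancel from it~\cite{cancel}.

Banfi, Martin and Sanz~\cite{BMS} showed that a hard jet spoils this
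cancellation. For one partner, they found that the $p_T$ spectrum in
$pp\to H+j$ depends on both its mass and its mixing angle. Related proposals
were made in terms of effective operators~\cite{HN,AP,GSSW}. Later work covered
Higgs decays and backgrounds~\cite{shapes}, top squarks~\cite{stops}, and two
partner multiplets with CP-odd couplings~\cite{BDKK}. The spectrum is now known
at next-to-leading order with full mass dependence~\cite{NLO}, also with
anomalous top and gluon couplings~\cite{NLOanom}. Dawson, Lewis and
Zeng~\cite{DLZ} asked whether it can identify the new states. They found
numerically that below a TeV it is unlikely to reveal more than one effective
coupling of the heavy sector.

These studies choose a model, or a few operators, and compute the spectrum. They
leave open whether the jet removes the degeneracy or only moves it elsewhere.
The cross section is quadratic in the amplitudes, summed over helicities and
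channels, and folded with parton distributions (PDFs). Several partners could
therefore conceivably imitate another sector exactly, perhaps with the help of
scalars, CP phases or different PDFs.

Here we solve this inverse problem at leading order (LO), to our knowledge for
the first time. Our main result is that no such imitation exists. Any open
window of the distribution in $m_{Hj}$ and $p_T$ determines the whole sector, up
to ambiguities that are exact invariances of the cross section. We then show how
to read masses and couplings from the inclusive $p_T$ spectrum used in
Ref.~\cite{BMS}. Lastly, we find how the required luminosity grows with the
number and mass of the partners, which reconciles uniqueness with the conclusion
of Ref.~\cite{DLZ}. All results are analytic, and we do not derive new numerical
exclusion limits.

Several of the tools are known. Monodromies of Feynman integrals are a classical
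subject~\cite{ELOP,monodromy}. Threshold features in $H+j$ were noticed in
Refs.~\cite{BMS,NW}, and loop thresholds have been proposed as mass probes in
diphoton spectra~\cite{diphoton}. Spin discrimination from loop effects has been
studied numerically in $t\bar t$ production~\cite{LRS}. Our error analysis uses
the local inversion of Prony systems~\cite{Prony}.

Section~\ref{sec:sector} defines the class of models. Section~\ref{sec:Hj}
collects the amplitudes, works out their analytic structure, and proves the two
uniqueness results. Section~\ref{sec:HO} deals with higher orders, and
Sec.~\ref{sec:errors} with statistical errors. Two elementary checks are given
in the appendices.

\section{The coloured sector}\label{sec:sector}

We first specify the parameters to be determined, and then recall which
combination of them is seen without a jet.

\subsection{Masses and couplings}

Consider finitely many colour-triplet Dirac fermions $\psi$ and complex scalars
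$\phi$, including the massive quarks. They interact with the partons only
through their minimal QCD couplings. Gluon vertices are diagonal in the mass
basis, so only diagonal Higgs couplings enter at one loop:
\be
{\cal L}\supset-\frac Hv\sum_m\Big[m\,\bar\psi_m(\kappa_m+i\tilde\kappa_m\gamma_5)\psi_m
+2m^2\lambda_m\,\phi_m^\dagger\phi_m\Big]
+\kappa_g\frac{\alpha_s}{12\pi v}H\,G^a_{\mu\nu}G^{a\,\mu\nu}\,.
\label{eq:L}
\ee
The couplings are real, of either sign, and labelled by the mass. Those of
degenerate states of equal spin are added. Other colour representations are
included by absorbing their Dynkin index into the coupling. A state whose
couplings all vanish does not enter the process and is regarded as absent. We
assume that no mass is exactly $m_H/2$, and write
\be
\alpha_m=\kappa_m-\tfrac12\lambda_m\,.
\ee
The model of Ref.~\cite{BMS} has $\kappa_t=\cos^2\theta_R$ and
$\kappa_T=\sin^2\theta_R$.

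\subsection{What the low-energy theorem leaves undetermined}

For a fermion mass matrix ${\cal M}(H)$ one has
$\kappa_m=v\,\partial\ln m/\partial H$. The masses and CP-even couplings are
thus encoded in the poles and residues of
\be
G(p^2)=\frac v2\frac{\partial}{\partial H}\ln\det\big(p^2+{\cal M}^\dagger{\cal M}\big)
=\sum_m\frac{\kappa_m m^2}{p^2+m^2}\,.
\label{eq:G}
\ee
By the low-energy theorem, heavy fermions enter the CP-even $gg\to H$ amplitude
only through $G(0)$. We will see that $H+j$ determines the entire function, up
to normalization. In particular it decides whether $\sum_m\kappa_mm^2=0$, the
condition for the quadratic divergence of the fermionic Higgs tadpole to cancel.

\section{The inverse problem for $pp\to H+j$}\label{sec:Hj}

We start from the known amplitudes, extract two facts about their singularities,
and then apply these to hadronic distributions.

\subsection{Generalities}

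Let $s,t,u$ be the partonic invariants and $h=m_H^2$, so that $s+t+u=h$ and
$p_T^2=tu/s$. The LO distribution is
\be
\frac{d\sigma}{ds\,dp_T^2}=\frac{\alpha_s^3\,D}{16\pi^2v^2\,s\,|t-u|}\,,
\label{eq:dsigma}
\ee
with
\begin{align}
D={}&\frac{\ell_{gg}}{12\,stu}\sum_{j=0,s,t,u}\big(|A_j|^2+|\tilde A_j|^2\big)
-\frac{\ell_{qg}}{54}\Big[\frac{s^2+u^2}{t}\Phi(t)+\frac{s^2+t^2}{u}\Phi(u)\Big]\nonumber\\
&+\frac{8\,\ell_{q\bar q}}{81}\,\frac{t^2+u^2}{s}\,\Phi(s)\,,\qquad\qquad
\Phi=|F|^2+|\tilde F|^2\,.
\label{eq:D}
\end{align}
The $\ell_{ab}$ are parton luminosities per unit $s$, summed over flavours and
beam assignments. The index $j$ labels the four independent gluon helicity
configurations. A tilde marks CP-odd amplitudes, which do not interfere with the
CP-even ones.

For a loop mass $m$, and with $a=x(1-x)$, define
\begin{align}
I(q,r)&=\int_0^1\!dx\,\frac{\ln(1-aq/m^2-i0)}{a+r}\,,&
U_q&=\int_0^1\!dx\,\Big[\ln(1-aq'/m^2-i0)\Big]_{q'=h}^{q'=q}\,,\nonumber\\
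V_q&=I(q,0)-I(h,0)\,,&
B_s&=I(h,r_s)-I(t,r_s)-I(u,r_s)\,,
\label{eq:ints}
\end{align}
where $r_s=m^2s/(tu)$. The boxes $B_t$ and $B_u$ follow by permuting $s,t,u$.
Writing $X=V_s+V_t+V_u+B_s+B_t+B_u$, set
\begin{align}
P_0&=\tfrac34m^2hX\,,\qquad\qquad S_0=6m^2h-3m^4X\,,\nonumber\\
P_s&=\tfrac34m^2s\Big[V_s+\frac{s-u}{s+u}V_t+\frac{s-t}{s+t}V_u-B_s+B_t+B_u\Big]\,,\nonumber\\
S_s&=-3m^2\Big\{\frac{s(u-s)}{s+u}+\frac{2tu(u+2s)}{(s+u)^2}U_t
+\Big(\frac{2m^2s^2}{(s+u)^2}-m^2-\frac{tu}{s}\Big)V_t\nonumber\\
&\qquad\quad+\frac{m^2}{2}V_s-\frac{tu}{2s}I(h,0)+m^2B_t
-\frac12\Big(3m^2+\frac{tu}{s}\Big)B_s\Big\}+(t\leftrightarrow u)\,,\nonumber\\
F^P(q)&=\frac{3m^2V_q}{2(h-q)}\,,\qquad\qquad
F^S(q)=\frac{6m^2}{h-q}\Big[1+\frac{q\,U_q-m^2V_q}{h-q}\Big]\,,
\label{eq:blocks}
\end{align}
with $P_{t,u}$ and $S_{t,u}$ again obtained by permutation. The amplitudes are
\begin{align}
A_j&=\sum_m(\alpha_mS_j+\kappa_mP_j)+\kappa_gR_j\,,&
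\tilde A_j&=\sum_m\tilde\kappa_mP_j\,,\nonumber\\
F&=\sum_m(\alpha_mF^S+\kappa_mF^P)+\kappa_g\,,&
\tilde F&=\sum_m\tilde\kappa_mF^P\,,
\label{eq:amps}
\end{align}
where $\mathbf R=(h^2,s^2,t^2,u^2)$. These are published results. The CP-even
fermion loops are from Refs.~\cite{EHSV,BG}, and the split into $S$ and $P$,
with the scalar loops, is Eqs.~(18)--(33) of Ref.~\cite{BDV}. The CP-odd loops
are given in Refs.~\cite{SDGZ,GSSW,BDKK}. We have normalized them so that
$S_j+P_j\to R_j$ as $m\to\infty$.

The fermionic form factor also has the representation familiar from
$H\to Z\gamma$~\cite{HZg},
\be
F_m(q)\equiv F^S+F^P=3\int_0^1\!dx\int_0^{1-x}\!\!dy\,
\frac{1-4xy}{1-[xy\,h+y(1-x-y)\,q]/m^2-i0}\,.
\label{eq:Feyn}
\ee
Its weight is non-negative, so $\im F_m(q)>0$ for $q>4m^2$.

Finally, we read off from Eq.~(\ref{eq:blocks}) that the coefficients of $B_s$
in $S_j$ and $P_j$ are the components of $-3m^2\mathbf c_m$ and $-3m^2\mathbf d$
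respectively, where
\be
\mathbf c_m=(m^2,\,-3m^2-p_T^2,\,m^2,\,m^2)\,,\qquad
\mathbf d=\tfrac14(-h,\,s,\,-t,\,-u)\,.
\label{eq:cd}
\ee

\subsection{Singularities at matrix element level}\label{sec:ME}

\paragraph{Thresholds.}
Let $W(a)$ be analytic near $[0,1/4]$, or equal to $1/a$. Then near $q=4m^2$
\be
\int_0^1\!dx\,W(a)\ln(1-aq/m^2-i0)=f(q)+\eta\,g(q)\,,\qquad
\eta=\sqrt{1-\frac{q}{4m^2}-i0}\,,
\label{eq:thr}
\ee
with $f$ and $g$ analytic and $g(4m^2)=\pi W(1/4)$. Indeed, the discontinuity of
the integral across $q>4m^2$ is
\be
-2\pi i\int_{(1-\rho)/2}^{(1+\rho)/2}dx\,W(a)\,,\qquad \rho=\sqrt{1-4m^2/q}\,.
\label{eq:disc}
\ee
This is an odd analytic function of $\rho$, so it is the discontinuity of
$\eta g$ for an analytic $g$ with the stated value. What remains is
single-valued and bounded, and hence analytic.

\paragraph{A path that isolates one box.}
Fix $s>h$ and a finite list of masses. We regard all quantities as functions of
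complex $t$, with $u=h-s-t$. A bar denotes the analytic function that equals the
complex conjugate at physical $t$. Let
\be
\beta_m=\sqrt{1+4r_s}=\sqrt{1+4m^2/p_T^2}\,,
\ee
and let $t_m$ be the positive root of $tu=-4m^2s$. It is a simple zero of
$\beta_m^2$.

Each integral $I$ or $U$ in the amplitudes, its barred version, and each
$\beta_n$ can be continued along any path that avoids a finite set, which we
call its singular points. Appendix~\ref{app:sing} lists them and shows the
following, for all $s$ outside a finite exceptional set. The only one of these
functions having both $4m^2$ and $t_m$ among its singular points is
\be
J=I(t,r_s)\quad\hbox{with loop mass }m\,.
\ee
Moreover, $4m^2$ is not a singular point of $\beta_n$ or of $\ln(1+s/u)$.

Start from a physical value of $t$. Let $\gamma$ be a path that runs through the
upper half plane, makes a small circle around $4m^2$, and returns the same way.
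Let $\tau$ do the same around $t_m$. Denote by $\omega_m$ the continuation along
$\gamma$, $\tau$, $\gamma^{-1}$ and $\tau^{-1}$, in that order. We claim that
\be
\omega_m:\quad B_s\to B_s+e_m\,,\qquad \bar B_s\to\bar B_s+e_m\,,\qquad
e_m=\frac{8\pi^2k_m}{\beta_m}\,,
\label{eq:shift}
\ee
for the box of mass $m$, where $k_m$ is an odd integer. Every other loop
function, and every $e_n$, is unchanged.

The last statement is immediate. For any function other than $J$, either
$\gamma$ or $\tau$ can be contracted without meeting its singular points, and
the other two segments of the path cancel.

The integral defining $J$ is analytic in the upper half plane, because there
$r_s$ is real only when $u=t^*$, and it is then positive. As $t$ approaches
$4m^2$ or $t_m$, the contour is pinched only at $x=1/2$. Other singularities of
the integrand are avoided by a small deformation. Equation~(\ref{eq:disc}), with
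$W=1/(a+r_s)$ and $q=t$, then gives
\be
\gamma:\quad J\to J+\Delta\,,\qquad
\Delta=\pm\frac{4\pi i}{\beta_m}\ln\frac{\beta_m+\rho}{\beta_m-\rho}\,.
\ee
At $t_m$ we have $\beta_m=0$ and $\rho\neq0$. Near this point, on any branch,
the logarithm is an odd multiple of $i\pi$ plus an odd function of $\beta_m$.
Since $\tau$ reverses the sign of $\beta_m$, it sends $\Delta\to\Delta+e_m$,
with $e_m$ as in Eq.~(\ref{eq:shift}).

In $J$ itself, the pinch at $t_m$ is between the two poles $a=-r_s$. Their
residues give $\tau:J\to J+\Delta'$, where $\Delta'$ is a constant times a
branch of $\ln(1+s/u)/\beta_m$. Neither $\Delta'$ nor $e_m$ is affected by
$\gamma$. Altogether,
\be
J\ \xrightarrow{\ \gamma\ }\ J+\Delta\ \xrightarrow{\ \tau\ }\ J+\Delta+\Delta'+e_m\
\xrightarrow{\ \gamma^{-1}}\ J+\Delta'+e_m\ \xrightarrow{\ \tau^{-1}}\ J-e_m\,.
\ee
Because $J$ is real at physical $t$, both $B_s$ and $\bar B_s$ contain $-J$.
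This proves Eq.~(\ref{eq:shift}).

\subsection{Including unknown PDFs and contact operators}\label{sec:main}

We now turn to the hadronic distribution. In this subsection the renormalization
and factorization scales depend on $s$ only, and $\alpha_s^3$ and the Higgs
branching ratio are absorbed into the luminosities. We treat the following as
unknown:
\begin{itemize}
\item the three luminosities, which are arbitrary functions of $s$ with
$\ell_{gg}>0$;
\item any finite number of local Higgs--parton operators of any dimension,
inserted at tree level, which add rational functions to the amplitudes;
\item any background whose contribution to $D$ is rational in $t$ at fixed $s$,
such as a tree-level $2\to2$ process.
\end{itemize}

\begin{result}\label{res:main}
Suppose that two sectors of the form (\ref{eq:L}), each with its own choice of
these unknowns, give the same LO distribution $d\sigma/ds\,dp_T^2$ on a
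non-empty open subset of the physical region. Assume that $\alpha_{m_0}\neq0$
for some mass $m_0$ of the first sector. Then there are a constant $c\neq0$ and
a sign $\epsilon$ such that, for every $m$,
\be
\kappa'_m=c\,\kappa_m\,,\qquad \lambda'_m=c\,\lambda_m\,,\qquad
\tilde\kappa'_m=\epsilon\,c\,\tilde\kappa_m\,.
\ee
In particular, the two sectors have the same masses and spins. If they have the
same $\ell_{gg}$, then $c=\pm1$.
\end{result}

The assumption holds whenever $\kappa_t\neq0$ and no scalar is exactly
degenerate with the top. The conclusion is optimal. The sign $\epsilon$ drops
out of Eq.~(\ref{eq:D}), and $c$ can be absorbed into the luminosities.

To prove it, list the masses of both sectors together, setting absent couplings
to zero. Fix a non-exceptional $s$ in the window. We write each squared modulus
in $D$ as $A\bar A$, so that $D$ is analytic in $t$. The equality $D=D'$ holds
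on an interval, and therefore survives continuation along the paths $\omega_m$.

These paths act trivially on the quark channels, which contain no boxes, and on
rational functions. In the gluon channel, $\omega_m$ shifts both $A_j$ and
$\bar A_j$ by the components of
\be
\mathbf E_m=-3m^2e_m\,(\alpha_m\mathbf c_m+\kappa_m\mathbf d)\,,
\ee
and it shifts the CP-odd amplitudes by $-3m^2e_m\tilde\kappa_m\mathbf d$. The
shifts are themselves invariant under every $\omega_n$. Hence, for all $m$ and
$n$, including $m=n$,
\be
(\omega_m-1)(\omega_n-1)\,D=\frac{3\,m^2n^2\,e_me_n}{2\,stu}\;\ell_{gg}\,K_{mn}\,,
\label{eq:key}
\ee
where
\be
K_{mn}=\alpha_m\alpha_n\,\mathbf c_m\!\cdot\mathbf c_n
+\alpha_m\kappa_n\,\mathbf c_m\!\cdot\mathbf d
+\alpha_n\kappa_m\,\mathbf c_n\!\cdot\mathbf d
+(\kappa_m\kappa_n+\tilde\kappa_m\tilde\kappa_n)\,\mathbf d\cdot\mathbf d\,.
\label{eq:K}
\ee
This operation removes from the cross section everything except one chosen pair
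of masses. Using $t+u=h-s$ and $tu=sp_T^2$, the scalar products are
\begin{align}
\mathbf c_m\!\cdot\mathbf c_n&=(p_T^2+3m^2)(p_T^2+3n^2)+3m^2n^2\,,\nonumber\\
\mathbf c_m\!\cdot\mathbf d&=-\tfrac14\big[2m^2(h+s)+sp_T^2\big]\,,\nonumber\\
\mathbf d\cdot\mathbf d&=\tfrac18\big[s^2-hs+h^2-sp_T^2\big]\,.
\end{align}
As $e_m\neq0$, we obtain $\ell_{gg}K_{mn}=\ell'_{gg}K'_{mn}$ identically in
$p_T^2$, for infinitely many values of $s$. The rest is algebra.

\begin{enumerate}
\item The coefficient of $p_T^4$ gives
$\ell_{gg}\alpha_m\alpha_n=\ell'_{gg}\alpha'_m\alpha'_n$. Put
$c=\alpha'_{m_0}/\alpha_{m_0}$. The case $m=n=m_0$ shows that $c\neq0$ and
$\ell_{gg}=c^2\ell'_{gg}$. The case $n=m_0$ then gives $\alpha'_m=c\,\alpha_m$.
Rescale the second sector so that $c=1$. Now $K_{mn}=K'_{mn}$ as polynomials in
both $s$ and $p_T^2$.
\item The coefficient of $s^2$ shows that
$\kappa_m\kappa_n+\tilde\kappa_m\tilde\kappa_n$ is the same in both sectors.
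\item The sum of the two middle terms of Eq.~(\ref{eq:K}) must then agree as
well. Taking $m=n=m_0$ gives $\kappa'_{m_0}=\kappa_{m_0}$, and taking $m=m_0$
gives $\kappa'_n=\kappa_n$ for all $n$. With step 1, $\lambda'_n=\lambda_n$.
\item Step 2 now reads
$\tilde\kappa'_m\tilde\kappa'_n=\tilde\kappa_m\tilde\kappa_n$ for all $m$ and
$n$, so $\tilde\kappa'=\pm\tilde\kappa$.
\end{enumerate}
This completes the proof. At no point did we assume that $4m^2$ is kinematically
accessible.

The argument has two short extensions. First, if $HG^2$ is the only contact
operator, its coefficient is determined too. With $c=1$, a single application of
$\omega_{m_0}-1$ gives
$(\kappa_g-\kappa'_g)(\alpha_{m_0}\mathbf c_{m_0}+\kappa_{m_0}\mathbf d)\cdot\mathbf R=0$.
The coefficient of $p_T^2$ in the scalar product is
$-\alpha_{m_0}s(s+2m_0^2)+\frac34\kappa_{m_0}s(h-s)$. This is a non-zero
polynomial, so $\kappa'_g=\kappa_g$.

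Second, Result~\ref{res:main} holds for infinite towers with masses tending to
infinity, provided
$\sum_m(|\kappa_m|+|\tilde\kappa_m|+|\lambda_m|)/m^2<\infty$ and the
$m\to\infty$ limit of each loop is counted among the contact terms. For given
$s,m,n$ the paths can be drawn in a fixed disc. There the sufficiently heavy
states have convergent large-mass expansions, and sum to a single-valued
function on which the paths act trivially. The exceptional values of $s$ become
countable, which is harmless.

\subsection{The inclusive $p_T$ spectrum}\label{sec:pT}

The observable of Ref.~\cite{BMS} is the integral of Eq.~(\ref{eq:dsigma}) over
$s$. It mixes the amplitudes with the luminosities, so the preceding argument
does not apply. We have
\be
|t-u|=\sqrt{(s-s_+)(s-s_-)}\,,\qquad s_\pm=\Big(\sqrt{p_T^2+h}\pm p_T\Big)^2\,,
\ee
and the integral runs from $s_+$ to the squared collider energy $s_{pp}$.

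Here we take fermions with CP-even couplings and masses above $m_H/2$, together
with an arbitrary $\kappa_g$. The luminosities are known, smooth and positive,
and the scales may depend smoothly on $s$ and $p_T$. We write
$(y)_+=\max(y,0)$.

\begin{result}\label{res:pT}
In the interior of its range, the LO spectrum is smooth except at one point
$p_T=p_M\equiv M-h/(4M)$ for each fermion with $4M^2<s_{pp}$. Near that point,
with $\xi=1-s_+/(4M^2)$,
\begin{align}
\frac{d\sigma}{dp_T^2}={}&c_0+c_1\xi+{\cal N}\,b\,\kappa_M
\Big[\im F(4M^2)\,\xi\ln|\xi|-\pi\,\re F(4M^2)\,(\xi)_+\Big]\nonumber\\
&+\frac83\,{\cal N}\,b^2\kappa_M^2\,(\xi)_+^{3/2}+O(\xi^2\ln|\xi|)\,,
\label{eq:cusp}
\end{align}
where $c_0$ and $c_1$ are constants and
\be
b=\frac{6\pi M^2}{4M^2-h}\,,\qquad
{\cal N}=\frac{\alpha_s^3\,\ell_{q\bar q}(4M^2)\,p_M^{3/2}}{324\,\pi^2v^2M\,(p_M^2+h)^{1/4}}\,.
\ee
The spectrum therefore determines $M$ and $\kappa_M^2$ for all these fermions.
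It also determines their relative signs, provided $\im F(4M^2)\neq0$ at each of
these thresholds above the lowest.
\end{result}

The essential point is that the $3/2$-power term contains no interference with
other states, so nothing can cancel it. By Eq.~(\ref{eq:Feyn}), the condition on
$\im F$ fails only on finitely many hyperplanes in coupling space. It always
holds for a single partner, and for any number of partners whose couplings have
the sign of $\kappa_t$. In the model of Ref.~\cite{BMS}, both $M_T$ and
$\sin^2\theta_R$ are thus fixed uniquely for any partner within reach.

To derive Eq.~(\ref{eq:cusp}), note that in the physical region $t,u<0$ and
$r_s,r_t,r_u>0$. The amplitudes are then non-analytic only at the points
$s=4M^2$, where they have the form (\ref{eq:thr}). Since $D$ is symmetric in $t$
and $u$, its coefficient functions depend smoothly on $s$ and $p_T^2$, also at
$t=u$. The integral over $s$ is consequently smooth in $p_T$ unless a threshold
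meets the endpoint $s_+$. This happens at $p_T=p_M$.

Put $y=\eta^2=1-s/(4M^2)$. The $qg$ channel has no threshold in $s$. In the $gg$
channel the term linear in $\eta$ cancels, as shown in Appendix~\ref{app:gg}, so
the non-analytic terms start at $|y|^{3/2}$. In the $q\bar q$ channel,
Eq.~(\ref{eq:thr}) gives $U_s\supset\pi\eta$ and $V_s\supset4\pi\eta$, so that
$F(s)\supset-b\,\kappa_M\eta$. Above threshold $\eta=-i\sqrt{-y}$. Using
$|y|=2(y)_+-y$, we find
\be
|F(s)|^2=\hbox{smooth}+2b\kappa_M\im F\,(-y)_+^{1/2}
-2b\kappa_M\re F\,(y)_+^{1/2}+2b^2\kappa_M^2\,(y)_+\,,
\label{eq:F2}
\ee
where each coefficient stands for a smooth function and is displayed at $y=0$.

Now set $x=(s-s_+)/(4M^2)$, so that $y=\xi-x$. At $x=\xi=0$ we have
$(t^2+u^2)/s=2p_M^2$ and $s_+-s_-=4p_M\sqrt{p_M^2+h}$. The measure multiplying
$|F|^2$ in Eq.~(\ref{eq:dsigma}) therefore reduces to ${\cal N}dx/\sqrt x$. For
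a small fixed $x_0>|\xi|$, the integrals we need are
\begin{gather}
\int_0^{x_0}\!\frac{dx}{\sqrt x}\,(x-\xi)_+^{1/2}=\frac{\xi}{2}\ln|\xi|+\hbox{smooth}\,,\nonumber\\
\int_0^{x_0}\!\frac{dx}{\sqrt x}\,(\xi-x)_+^{1/2}=\frac\pi2(\xi)_+\,,\qquad
\int_0^{x_0}\!\frac{dx}{\sqrt x}\,(\xi-x)_+=\frac43(\xi)_+^{3/2}\,.
\end{gather}
They give the three singular terms of Eq.~(\ref{eq:cusp}).

To bound the remainder, write each smooth coefficient as its value at $y=0$ plus
$y$ times a smooth function. The $\xi$ dependence of the first part changes the
singular terms by $O(\xi^2\ln|\xi|)$. The second part, like the $gg$ channel,
involves powers $|y|^{3/2}$ or higher. Its integral is continuously
differentiable in $\xi$, with second derivative bounded by a constant times
$\int_0^{x_0}dx/\sqrt{x|x-\xi|}=O(\ln|\xi|)$. It is therefore linear in $\xi$ up
to the stated error.

It remains to fix the signs. Order the masses as $M_1<M_2<\dots$ and choose the
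sign of $\kappa_{M_1}$. Only lighter states contribute to
\be
\im F(4M_j^2)=\sum_{i<j}\kappa_{M_i}\,\im F_{M_i}(4M_j^2)\,,
\ee
so this number is known by induction. If it is non-zero, the coefficient of
$\xi\ln|\xi|$ gives $\kappa_{M_j}$ with its sign.

\section{Stability against higher orders and resolution}\label{sec:HO}

The global statements above are proved at LO only. A local version extends to
any fixed order in QCD.

Take $n$ fermions with distinct masses and non-zero CP-even couplings. Fix the
PDFs and scales, and choose a window away from thresholds. We first show that
the $2n$ derivatives of $D$ with respect to masses and couplings are linearly
independent. Suppose that some variation gives $\delta D=0$. The path $\omega_m$
remains valid for nearby masses, so it commutes with $\delta$. Then
Eq.~(\ref{eq:key}), with both masses equal to $m$, implies
\be
\delta\left[\frac{\kappa_m^2\,m^4\,(\mathbf c_m+\mathbf d)^2}{p_T^2+4m^2}\right]=0\,.
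\ee
At $p_T^2=-4m^2$ the vector $\mathbf c_m+\mathbf d$ is real, and its first
component $m^2-h/4$ is non-zero. The double pole therefore forces $\delta m=0$,
and then $\delta\kappa_m=0$.

It follows that there are $2n$ small bins whose LO cross sections have a
non-vanishing Jacobian with respect to the parameters. Now include $k$ further
orders, assuming that their coefficients are continuously differentiable in the
masses. The Jacobian becomes $\alpha_s^{6n}$ times a polynomial in $\alpha_s$,
of degree at most $2nk$, with non-zero constant term. Hence these bins determine
the parameters locally for all but at most $2nk$ non-zero values of $\alpha_s$.

The singular terms in Eq.~(\ref{eq:cusp}) are more fragile. Widths, radiation
and detector resolution round them off, and the $q\bar q$ channel is only
$1$--$2\%$ of the LHC rate~\cite{GSSW}. Result~\ref{res:pT} shows that the
information is present in the inclusive spectrum, but we do not propose these
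features as an LHC search. Similarly, Result~\ref{res:main} concerns exact
distributions. We now quantify what happens with a finite number of events.

\section{Luminosity needed to measure the masses}\label{sec:errors}

Consider the top, with known mass and $\kappa_t\neq0$, and $N$ fermionic
partners with CP-even couplings. Light-quark loops are neglected. The partner
masses $M_i$ are distinct fixed multiples of a scale $\Lambda$, which we take to
be large. Their couplings $\kappa_i$ are non-zero and bounded, and may depend on
$\Lambda$, with $\sum_i\kappa_i=\bar\kappa+O(\Lambda^{-2})$.

The PDFs are known. Events are recorded fully differentially in a fixed compact
region $\Omega$ of $(x_1,x_2,t)$, defined by cuts on the momentum fractions
$x_{1,2}$ and on $p_T>0$. We assume that the differential cross section
$\varrho$ has a positive limit on $\Omega$ as $\Lambda\to\infty$. We also assume
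that
\be
\chi=q(x_1)g(x_2)-g(x_1)q(x_2)
\ee
is non-zero somewhere in the interior of $\Omega$. Here $g$ is the gluon density
and $q$ is the sum of quark and antiquark densities.

We fit all $2N+1$ parameters together. For integrated luminosity $L$, the Fisher
matrix is $L\int_\Omega\partial_a\varrho\,\partial_b\varrho/\varrho$. Its
inverse gives the Cram\'er--Rao errors, which bound those of any unbiased
analysis and are attained at large $L$ by a local likelihood fit.

\begin{result}\label{res:cost}
At LO and for large $\Lambda$ the Fisher matrix is invertible, and
\be
\frac{\Delta M_i}{M_i}=\sqrt{\frac{C_N}{L}}\;\frac{M_i^2}{2|\kappa_i|}\,
\prod_{j\neq i}\left(\frac{M_i^2M_j^2}{M_i^2-M_j^2}\right)^{2}
\Big[1+O(\Lambda^{-2})\Big]\,.
\label{eq:cost}
\ee
The constant $C_N$ is finite and positive. It is the same for all $i$, and
depends on the partners only through $N$ and $\bar\kappa$. The errors on
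$\kappa_t$ and on $\sum_i\kappa_i$ have finite limits as $\Lambda\to\infty$.
\end{result}

To show this, put $z_i=1/M_i^2$. On $\Omega$, the amplitudes for one heavy
fermion form a series ${\cal A}(z)=\sum_ka_kz^k$, which converges uniformly in a
fixed disc. The partners thus enter only through the moments
$\mu_k=\sum_i\kappa_iz_i^k$. A variation of their parameters changes the
amplitudes by $\varphi({\cal A})$, where
\be
\varphi(Q)=\sum_i\big[\delta\kappa_i\,Q(z_i)+\kappa_i\,\delta z_i\,Q'(z_i)\big]\,,
\qquad \delta\mu_k=\varphi(z^k)\,.
\ee
A polynomial of degree at most $2N-1$ can be given arbitrary values and first
derivatives at the $z_i$. Hence $\mu_0,\dots,\mu_{2N-1}$ are local coordinates.
The derivative of the amplitudes with respect to $\mu_k$ is the coefficient of
$z^k$ in the Hermite interpolant of ${\cal A}$ at these nodes, and equals
$a_k+O(\Lambda^{-2})$. In the coordinates
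$(\kappa_t,\mu_0,\dots,\mu_{2N-1})$, the Fisher matrix is therefore
$L[{\cal I}+O(\Lambda^{-2})]$, with ${\cal I}$ independent of the $M_i$.

The main step is to prove that ${\cal I}$ is positive definite. A null vector
would give $\delta\varrho=0$ in the limit. The $gg$ and $q\bar q$ channels are
even under $t\leftrightarrow u$ at fixed $x_{1,2}$, so the odd part of this
equation is
\be
\chi\left[\frac{s^2+u^2}{t}\,Y(t)-\frac{s^2+t^2}{u}\,Y(u)\right]=0\,,\qquad
Y=(\kappa_tF_{m_t}+\bar\kappa)\,\delta F\,.
\ee
The bracket vanishes on an open set of $(t,u)$, with $s=h-t-u$. If $Y$ were not
identically zero, $(s^2+u^2)/(s^2+t^2)$ would be a function of $t$ times a
function of $u$. It is not, because the mixed derivative of its logarithm has a
double pole at $s=iu$. Thus $Y=0$. Since $F_{m_t}$ is not constant,
\be
\delta F(t)=\delta\kappa_t\,F_{m_t}(t)+\sum_{k=0}^{2N-1}\delta\mu_k\,f_k(t)=0\,,
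\ee
where $f_k$ is the coefficient of $m^{-2k}$ in Eq.~(\ref{eq:Feyn}). Each $f_k$
is a polynomial of degree exactly $k$, as the weight in that equation is
non-negative. The function $F_{m_t}$ has a branch point. All the variations
therefore vanish, and ${\cal I}>0$. This already proves the statement about
$\kappa_t$ and $\mu_0=\sum_i\kappa_i$.

To return to the masses, we invert the moment map as in Ref.~\cite{Prony}:
\be
\kappa_i\,\delta z_i=\varphi(Q_i)\,,\qquad
Q_i(z)=(z-z_i)\prod_{j\neq i}\frac{(z-z_j)^2}{(z_i-z_j)^2}\,.
\ee
The leading coefficient of $Q_i$ is $\prod_{j\neq i}(z_i-z_j)^{-2}$, and the
others are suppressed relative to it by at least $\Lambda^{-2}$. With $C_N$ the
last diagonal entry of ${\cal I}^{-1}$, we obtain
\be
(\Delta z_i)^2=\frac{C_N}{L\,\kappa_i^2}\prod_{j\neq i}(z_i-z_j)^{-4}\,
\big[1+O(\Lambda^{-2})\big]\,.
\ee
Equation~(\ref{eq:cost}) follows from $\Delta M_i/M_i=\Delta z_i/(2z_i)$.

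At fixed couplings, a given relative precision on the masses thus requires
\be
L\propto\Lambda^{8N-4}\,.
\ee
Doubling the mass scale costs a factor of $16$ in luminosity for one partner,
and $4096$ for two. If the partners decouple, with
$\kappa_i\propto\Lambda^{-2}$, the exponent is $8N$. The error on the total
partner coupling does not grow at all. This accounts for the flatness in $M_T$
of the sensitivity found in Ref.~\cite{BMS}, and for the dominance of a single
effective coupling found in Ref.~\cite{DLZ}. We have not evaluated $C_N$, which
requires a numerical integration over the PDFs. The exponents refer to LO, since
at higher orders the partners no longer enter only through the $\mu_k$.

\section{Conclusions}

Higgs plus jet production was known to be sensitive to top-partners in specific
models. We have shown that at LO it determines them. For any number of minimally
coupled coloured fermions and scalars, any window of the distribution in
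$m_{Hj}$ and $p_T$ fixes all masses, spins and diagonal Higgs couplings, up to a
normalization and the sign of the CP-odd sector. Unknown parton luminosities and
contact operators create no further degeneracy.

For CP-conserving fermions within reach, the inclusive $p_T$ spectrum is enough
to fix the masses and squared couplings, and generically the relative signs. For
heavy partners, Eq.~(\ref{eq:cost}) gives the asymptotic error on each mass. It
shows that the difficulty in resolving a partner sector is statistical, and
grows quickly with the number of states.

Two questions remain open. Beyond LO we have only a local statement, and a
global one would need the monodromy of the two-loop amplitudes. We have also not
treated operators inserted inside the loop, such as the chromomagnetic dipole,
which would change the box coefficients in Eq.~(\ref{eq:cd}).

\appendix

\section{Singular points of the loop integrals}\label{app:sing}

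For loop mass $n$, the integrand of $I(q,r)$ is singular at the roots in $x$ of
$a=n^2/q$ and of $a=-r$. As long as these four points stay finite, distinct and
away from $x=0,1$, the contour can be deformed to avoid them. On every sheet,
$I$ can therefore be singular only at
\be
q\in\{0,4n^2\}\,,\qquad r\in\{0,-\tfrac14,\infty\}\,,\qquad qr=-n^2\,.
\ee
For $U_q$ and $V_q$ only the first condition is relevant. The same holds for the
barred functions. We exclude the values $s=4n^2$. Using $hs+tu=(s+t)(s+u)$ and
its permutations, the last condition can hold only at $t=h$ or $u=h$. The
singular points at fixed $s$ are thus among
\begin{gather}
t\in\{0,h,4n^2\}\,,\qquad u\in\{0,h,4n^2\}\,,\nonumber\\
tu=-4n^2s\,,\qquad su=-4n^2t\,,\qquad st=-4n^2u\,.
\label{eq:list}
\end{gather}
The point $t=4n^2$ occurs only for integrals with $q=t$.

At $t=4m^2$ we have $t\neq0,h$ and $u<0$. The conditions in the second line of
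Eq.~(\ref{eq:list}) become
\be
m^2(s+4m^2-h)=n^2s\,,\quad s(s+4m^2-h)=16m^2n^2\,,\quad m^2s=n^2(s+4m^2-h)\,.
\ee
Since $4m^2\neq h$, each holds for at most two values of $s$, which we add to
the exceptional set. For all other $s$, the point $4m^2$ is singular only for
$U_t$, $V_t$, $I(t,r_u)$ and $I(t,r_s)$ with loop mass $m$. In particular it is
regular for every $\beta_n$ and for $\ln(1+s/u)$.

The point $t_m>0$ satisfies $t(t+s-h)=4m^2s$, and has $u<0$. It could equal
$4m^2$ or $h$ only if $4m^2=h$. It cannot satisfy $r_u=-1/4$, because
$r_sr_u=m^4/t^2$ would then give $t_m=4m^2$. Hence $t_m$ is not a singular point
of $U_t$, $V_t$ or $I(t,r_u)$, as claimed in Sec.~\ref{sec:ME}.

\section{Threshold cancellation in the gluon channel}\label{app:gg}

Let $w=t+u$. By Eq.~(\ref{eq:thr}), the coefficients of $\pi\eta$ at $s=4m^2$
are
\be
U_s:\ 1\,,\qquad V_s:\ 4\,,\qquad B_t:\ -\frac{4u}{w}\,,\qquad B_u:\ -\frac{4t}{w}\,.
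\ee
The amplitudes $P_0$, $S_0$, $P_s$ and $S_s$ contain these functions only
through $V_s+B_t+B_u$, whose coefficient vanishes. In $P_t$ the coefficient is
proportional to $(t-u)+u-t=0$. In $S_t$ it is $-3m^2s$ times
\be
\frac{2u(u+2t)+2t^2}{w^2}-1-\frac{4u}{t}-\frac tw+\Big(3+\frac{4u}{t}\Big)\frac uw
=1-\frac{t+u}{w}=0\,.
\ee
The amplitudes $P_u$ and $S_u$ follow from $t\leftrightarrow u$. The
non-analytic part of every gluon amplitude is therefore $O(\eta^3)$.

\begin{thebibliography}{99}
\bibitem{LET} J.~Ellis, M.~K.~Gaillard and D.~V.~Nanopoulos, Nucl.\ Phys.\ B106
(1976) 292; B.~A.~Kniehl and M.~Spira, hep-ph/9505225.
\bibitem{cancel} A.~Falkowski, arXiv:0711.0828; I.~Low and A.~Vichi,
arXiv:1010.2753; A.~Azatov and J.~Galloway, arXiv:1110.5646.
\bibitem{BMS} A.~Banfi, A.~Martin and V.~Sanz, JHEP 08 (2014) 053,
arXiv:1308.4771.
\bibitem{HN} R.~V.~Harlander and T.~Neumann, arXiv:1308.2225.
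\bibitem{AP} A.~Azatov and A.~Paul, arXiv:1309.5273.
\bibitem{GSSW} C.~Grojean, E.~Salvioni, M.~Schlaffer and A.~Weiler,
arXiv:1312.3317.
\bibitem{shapes} M.~Schlaffer, M.~Spannowsky, M.~Takeuchi, A.~Weiler and
C.~Wymant, arXiv:1405.4295.
\bibitem{stops} A.~Banfi, A.~Bond, A.~Martin and V.~Sanz, arXiv:1806.05598.
\bibitem{BDKK} A.~Banfi, B.~M.~Dillon, W.~Ketaiam and S.~Kvedarait\.e,
arXiv:1905.12747.
\bibitem{NLO} S.~P.~Jones, M.~Kerner and G.~Luisoni, arXiv:1802.00349;
R.~Bonciani et al., arXiv:2206.10490.
\bibitem{NLOanom} B.~Campillo Aveleira, G.~Heinrich, M.~Kerner and L.~Kunz,
arXiv:2409.05728.
\bibitem{DLZ} S.~Dawson, I.~M.~Lewis and M.~Zeng, arXiv:1501.04103.
\bibitem{ELOP} R.~J.~Eden, P.~V.~Landshoff, D.~I.~Olive and J.~C.~Polkinghorne,
\emph{The Analytic S-Matrix}, Cambridge University Press (1966).
\bibitem{monodromy} J.~L.~Bourjaily, H.~Hannesdottir, A.~J.~McLeod,
M.~D.~Schwartz and C.~Vergu, arXiv:2007.13747.
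\bibitem{NW} T.~Neumann and C.~Williams, arXiv:1609.00367.
\bibitem{diphoton} D.~Chway, R.~Derm\'i\v sek, T.~H.~Jung and H.~D.~Kim,
arXiv:1512.08221; S.~Kawabata and H.~Yokoya, arXiv:1607.00990.
\bibitem{LRS} A.~Lessa, V.~Rocca and V.~Sanz, arXiv:2611.08459.
\bibitem{Prony} D.~Batenkov and Y.~Yomdin, arXiv:1106.1137; A.~Akinshin,
G.~Goldman and Y.~Yomdin, Math.\ Comp.\ 90 (2021) 267.
\bibitem{EHSV} R.~K.~Ellis, I.~Hinchliffe, M.~Soldate and J.~J.~van der Bij,
Nucl.\ Phys.\ B297 (1988) 221.
\bibitem{BG} U.~Baur and E.~W.~N.~Glover, Nucl.\ Phys.\ B339 (1990) 38.
\bibitem{BDV} R.~Bonciani, G.~Degrassi and A.~Vicini, JHEP 11 (2007) 095,
arXiv:0709.4227.
\bibitem{SDGZ} M.~Spira, A.~Djouadi, D.~Graudenz and P.~M.~Zerwas, Nucl.\ Phys.\
B453 (1995) 17, hep-ph/9504378.
\bibitem{HZg} R.~N.~Cahn, M.~S.~Chanowitz and N.~Fleishon, Phys.\ Lett.\ B82
(1979) 113; L.~Bergstr\"om and G.~Hulth, Nucl.\ Phys.\ B259 (1985) 137.
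\end{thebibliography}

\end{document}
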